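\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathscr{M}}
\newcommand{\MlM}{\mathcal{M}_{l,m}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PT}[1]{\Pi_{\mathcal{T}(#1)}}
\newcommand{\NN}[1]{\mathcal{N}(#1)}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{A chord identity for the error analysis of\\ dynamical model-order reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dynamically Orthogonal (DO) approximation replaces a matrix differential equation
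by its tangent projection on the manifold of matrices of rank $r$. Feppon and Lermusiaux
bounded the distance from the DO solution to the truncated Singular Value Decomposition
(SVD) of the true solution, as long as the singular values of order $r$ and $r+1$ stay
distinct. A short and self-contained proof of their theorem is given, with the same
hypotheses and constants. It rests on one algebraic identity for the chord joining two
matrices of rank $r$. Applied to two truncated SVDs, the identity shows that the
truncation is differentiable and gives its differential. Applied to the truncated SVD
and the DO solution, it gives the growth rate of the error. No differential geometry,
implicit function theorem or perturbation theory of singular subspaces is used.
\end{abstract}

\noindent\textbf{Key words.} Model order reduction, dynamical low rank approximation,
Dynamically Orthogonal approximation, truncated Singular Value Decomposition, error bound.

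\smallskip
\noindent\textbf{AMS subject classifications.} 65F30, 15A18, 65L70.

\section{Introduction}

Many simulations in uncertainty quantification and in the study of parametric systems
lead, after discretization, to a differential equation
\begin{equation}\label{eq:full}
  \dot A=\LL(t,A)
\end{equation}
for an $l$-by-$m$ matrix $A(t)$ that is too large to be stored. One remedy is to evolve
a matrix $R(t)$ of small rank $r$, whose velocity is the projection of $\LL(t,R)$ onto
the tangent space of the manifold $\M$ of rank $r$ matrices. This is the dynamical low
rank approximation of Koch and Lubich \cite{KL}, and the matrix form of the Dynamically
Orthogonal (DO) equations of Sapsis and Lermusiaux \cite{SL}; see \cite{UV} for a survey.

The natural benchmark for $R(t)$ is the truncated Singular Value Decomposition (SVD)
$\Pi_\M(A(t))$. In 2007, Koch and Lubich \cite[Theorem 5.1]{KL} compared the two under a
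smallness assumption on the truncation error. Feppon and Lermusiaux
\cite[section 5.2]{FL} removed this assumption and required only that
$\sigma_r(A(t))>\sigma_{r+1}(A(t))$. Their proof has two separate ingredients. The first
is the differential of $\Pi_\M$. It is obtained from a theorem on nearest point
projections onto submanifolds, which relies on second order optimality conditions and on
the implicit function theorem, and from the spectrum of the Weingarten map of $\M$. The
second is a Lipschitz bound for the tangent projections, taken from the work of Wei, Cai,
Chan and Leung \cite{WCCL1,WCCL2} on matrix recovery, which rests on perturbation bounds
for singular subspaces.

Other routes to the first ingredient are known. Vu, Chunikhina and Raich \cite{VCR}
derived it from perturbation expansions of singular subspaces, and it can be read from
the Daleckii--Krein formula for functions of singular values \cite{Nof}. The second
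ingredient must then still be proven on its own. The extension of the error bound to
Hamiltonian systems in \cite{Pag} also uses both.

This article shows that the two ingredients can be replaced by a single elementary fact.
For $X,Y\in\M$, consider the projection built like a tangent projection, but from the
\emph{column} space of $Y$ and the \emph{row} space of $X$. It leaves the chord $Y-X$
unchanged, and it maps normal vectors at either end to explicit linear functions of that
chord (Lemma~\ref{lem:chord}). These relations are exact, however far apart $X$ and $Y$
are. They can therefore be used both for infinitesimally close points, to differentiate
$\Pi_\M$, and for the distant points $\Pi_\M(A(t))$ and $R(t)$.

Several elements of the argument are borrowed. That the mixed projection reproduces the
chord is the computation by which Lubich and Oseledets \cite[Theorem 4.1]{LO} proved the
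exactness of their splitting integrator. Replacing $Y^TM$ by $(Y-X)^TM$ when $X^TM=0$ is
a device from Wedin's perturbation theory of pseudo-inverses \cite{Wed}. Solving a linear
equation for the velocity of the best approximation, and concluding by a Gronwall
argument, is the outline of \cite{KL,FL}. The contribution here is the two-point lemma
and the observation that it suffices for the whole proof.

Section~\ref{sec:setup} fixes the setting and proves the lemma. The truncated SVD is
differentiated in section~\ref{sec:svd}, and the error bound is stated and proven in
section~\ref{sec:DO} (Theorem~\ref{thm:main}). Two complements that this proof does not
need, the spectral formula for the differential and a sharper form of the bound, are
established in the appendices.

\subsection*{Notations}
The following symbols are used throughout, with $1\le r\le\min(l,m)$.
\begin{center}
\begin{tabular}{ll}
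$\MlM$, $\M$ & Real $l$-by-$m$ matrices, and those of rank exactly $r$\\
$\langle G,H\rangle=\Tr(G^TH)$, $\|G\|$ & Frobenius scalar product and norm\\
$\sigma_1(G)\ge\sigma_2(G)\ge\dots$ & Singular values, extended by zeros\\
$\|G\|_2=\sigma_1(G)$ & Spectral norm\\
$p_X$, $q_X$ & Orthogonal projections onto the column and row spaces of $X$\\
$X^\sharp$ & Transpose of the pseudo-inverse $X^+$\\
$\PT{X}$, $\NN{X}$ & Tangent projection and normal space at $X\in\M$\\
$\Omega$ & Set of $A\in\MlM$ such that $\sigma_r(A)>\sigma_{r+1}(A)$\\
$\Pi_\M$ & Truncated SVD of order $r$, defined on $\Omega$
\end{tabular}
\end{center}
Linear maps on $\MlM$ are measured in the operator norm induced by the Frobenius norm.
The inequalities $\|GH\|\le\|G\|_2\|H\|$ and $\|GH\|\le\|G\|\,\|H\|_2$ are used without
comment, as is $\|G\|_2\le\|G\|$.

\section{Algebraic set up: projections, normal vectors, chords}\label{sec:setup}

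This section recalls the objects that enter the DO equations and then proves the lemma
from which everything else follows. For $X=\sum_{i\le r}\sigma_iu_iv_i^T\in\M$ written in
SVD form, one has $X^\sharp=\sum_{i\le r}\sigma_i^{-1}u_iv_i^T$, so that
\begin{equation}\label{eq:sharp}
  p_X=X^\sharp X^T,\qquad q_X=X^TX^\sharp,\qquad p_XX^\sharp=X^\sharp,\qquad
  \|X^\sharp\|_2=\frac1{\sigma_r(X)}.
\end{equation}
Two textbook facts are needed. The first is Weyl's inequality
$|\sigma_i(G)-\sigma_i(H)|\le\|G-H\|$ (see \cite[section 8.6]{GVL}), which shows in
particular that $\Omega$ is open. The second is that $X\mapsto X^\sharp$ is continuous on
$\M$. Indeed, $X^+$ is the only matrix $H$ such that $XHX=X$, $HXH=H$, and $XH$, $HX$ are
symmetric \cite{Pen}. If $X_n\to X$ in $\M$, then $(X_n^+)$ is bounded by Weyl's
inequality, and each of its limit points satisfies these equations.

\begin{definition}
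The tangent projection and the normal space at $X\in\M$ are
\[
  \PT{X}G=G-(I-p_X)G(I-q_X),\qquad \NN{X}=\{M\in\MlM\mid X^TM=0,\ MX^T=0\}.
\]
The truncated SVD of $A=\sum_i\sigma_iu_iv_i^T\in\Omega$ is
$\Pi_\M(A)=\sum_{i\le r}\sigma_iu_iv_i^T\in\M$.
\end{definition}

The map $\PT{X}$ is an orthogonal projection of $\MlM$, and $G-\PT{X}G\in\NN{X}$ for all
$G$. It is read directly on the SVD that, for $A\in\Omega$ and $X=\Pi_\M(A)$,
\begin{equation}\label{eq:residual}
  A-X\in\NN{X},\qquad \|A-X\|_2=\sigma_{r+1}(A),\qquad \sigma_r(X)=\sigma_r(A).
\end{equation}

\begin{lemma}[Chord identity]\label{lem:chord}
Let $X,Y\in\M$, $M\in\NN{X}$ and $N\in\NN{Y}$. Define two linear maps on $\MlM$ by
\[
  PG=G-(I-p_Y)G(I-q_X),\qquad WG=Y^\sharp G^TM+NG^TX^\sharp .
\]
Then $P$ is an orthogonal projection, the chord $D=Y-X$ satisfies
\begin{equation}\label{eq:chord}
  PD=D,\qquad P(M-N)=WD,
\end{equation}
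and
\begin{equation}\label{eq:kappa}
  \|W\|\le\kappa:=\max\left(\frac{\|M\|_2}{\sigma_r(Y)},\frac{\|N\|_2}{\sigma_r(X)}\right).
\end{equation}
\end{lemma}

\begin{proof}
The map $I-P$ is idempotent and self-adjoint. It annihilates both $Y$ and $X$, hence
$PD=D$. Since $Mq_X=0$ and $X^TM=0$, and since $p_YN=0$ and $NY^T=0$,
\begin{equation}\label{eq:halves}
  PM=p_YM=Y^\sharp Y^TM=Y^\sharp D^TM,\qquad
  PN=Nq_X=NX^TX^\sharp=-ND^TX^\sharp .
\end{equation}
Subtracting gives $P(M-N)=WD$. Next, $p_XM=0$ and $p_XX^\sharp=X^\sharp$ imply
\[
  WG=Y^\sharp\big((I-p_X)G\big)^TM+N\,(p_XG)^TX^\sharp .
\]
These two terms are orthogonal, because left multiplication by $p_Y$ fixes the first and
annihilates the second. Therefore
$\|WG\|^2\le\kappa^2\big(\|(I-p_X)G\|^2+\|p_XG\|^2\big)=\kappa^2\|G\|^2$.
\end{proof}

\begin{remark}
When $Y=X$ and $N=M$, the map $P$ is $\PT{X}$, and $W$ is given by the expression found in
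\cite{AMT} for the Weingarten map of $\M$. The lemma is thus a two-point version, without
remainder, of the Weingarten identity. This interpretation is not used below.
\end{remark}

\section{Differentiability of the SVD truncation}\label{sec:svd}

The lemma is first applied to two truncated SVDs, the normal vectors being their
residuals.

\begin{theorem}\label{thm:svd}
The map $\Pi_\M$ is locally Lipschitz and differentiable on $\Omega$. For $A\in\Omega$,
$X=\Pi_\M(A)$ and every $G\in\MlM$, its differential satisfies
\begin{equation}\label{eq:drift}
  \|\DD\Pi_\M(A)G-\PT{X}G\|\le
  \frac{\sigma_{r+1}(A)}{\sigma_r(A)-\sigma_{r+1}(A)}\,\|G\|.
\end{equation}
\end{theorem}

\begin{proof}
For $A,A'\in\Omega$, apply Lemma~\ref{lem:chord} with $X=\Pi_\M(A)$, $Y=\Pi_\M(A')$,
$M=A-X$ and $N=A'-Y$. Since $A'-A=D-(M-N)$, equation \eqref{eq:chord} gives
$P(A'-A)=(I-W)D$. By \eqref{eq:residual},
\[
  \kappa=\max\left(\frac{\sigma_{r+1}(A)}{\sigma_r(A')},
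                   \frac{\sigma_{r+1}(A')}{\sigma_r(A)}\right).
\]
This is a continuous function of $(A,A')$, equal to
$\rho=\sigma_{r+1}(A)/\sigma_r(A)<1$ when $A'=A$. Whenever $\kappa<1$,
\begin{equation}\label{eq:secant}
  \Pi_\M(A')-\Pi_\M(A)=(I-W)^{-1}P\,(A'-A),
\end{equation}
and $\|(I-W)^{-1}P\|\le1/(1-\kappa)$. Hence $\Pi_\M$ is locally Lipschitz.

Now fix $A$ and let $A'\to A$. Then $Y\to X$, $N\to M$ and $Y^\sharp\to X^\sharp$, so $P$
tends to $\PT{X}$ and $W$ tends to the map $W_0:G\mapsto X^\sharp G^TM+MG^TX^\sharp$, with
$\|W_0\|\le\rho$. Equation \eqref{eq:secant} thus shows that $\Pi_\M$ is differentiable
at $A$, with
\begin{equation}\label{eq:differential}
  \DD\Pi_\M(A)=(I-W_0)^{-1}\PT{X}.
\end{equation}
The geometric series gives $\|(I-W_0)^{-1}-I\|\le\rho/(1-\rho)$, which yields
\eqref{eq:drift}.
\end{proof}

Only \eqref{eq:drift} enters the error analysis. The spectral formula of
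\cite[Theorem 25]{FL} is recovered by writing \eqref{eq:differential} in a basis.

\begin{corollary}\label{cor:formula}
Let $A=\sum_{i=1}^{n}\sigma_iu_iv_i^T\in\Omega$ be an SVD, where $n\ge r$ is the rank of
$A$, and set $\Phi_{ij}^\pm=(u_jv_i^T\pm u_iv_j^T)/\sqrt2$. Then, with $X=\Pi_\M(A)$,
\[
  \DD\Pi_\M(A)G=\PT{X}G+\sum_{i\le r<j\le n}\left[
  \frac{\sigma_j}{\sigma_i-\sigma_j}\langle G,\Phi_{ij}^+\rangle\Phi_{ij}^+
  -\frac{\sigma_j}{\sigma_i+\sigma_j}\langle G,\Phi_{ij}^-\rangle\Phi_{ij}^-\right].
\]
\end{corollary}

\begin{proof}
See Appendix~\ref{app:formula}.
\end{proof}

\section{The error of the Dynamically Orthogonal approximation}\label{sec:DO}

\begin{definition}
The DO approximation of a solution $A(t)$ of \eqref{eq:full} with $A(0)\in\Omega$ is the
solution $R(t)\in\M$ of
\begin{equation}\label{eq:DO}
  \dot R=\PT{R}\LL(t,R),\qquad R(0)=\Pi_\M(A(0)).
\end{equation}
\end{definition}

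Solutions may be of class $C^1$ or, more generally, absolutely continuous with the
equations holding almost everywhere. In the latter case, the differential relations below
also hold almost everywhere.

\subsection{The tangent projection varies slowly along a chord}

The lemma is applied a second time, the normal vectors being now the normal components of
one and the same matrix.

\begin{proposition}\label{prop:turn}
For all $X,Y\in\M$ and $G\in\MlM$,
\begin{equation}\label{eq:turn}
  \big|\langle Y-X,\ \PT{Y}G-\PT{X}G\rangle\big|\le\frac{2\|G\|}{\sigma_r(X)}\,\|Y-X\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Denote by $c$ the left-hand side, and set $\mu=\min(\sigma_r(X),\sigma_r(Y))$. Apply
Lemma~\ref{lem:chord} with $M=G-\PT{X}G$ and $N=G-\PT{Y}G$, for which
$\kappa\le\|G\|/\mu$. This gives
\[
  c=|\langle PD,M-N\rangle|=|\langle D,WD\rangle|\le\|G\|\,\|D\|^2/\mu .
\]
Also $c\le\|G\|\,\|D\|$, because a difference of two orthogonal projections is
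self-adjoint with spectrum in $[-1,1]$. Weyl's inequality gives $\sigma_r(X)\le\mu+\|D\|$,
hence $\sigma_r(X)\,c\le\mu c+\|D\|c\le2\|G\|\,\|D\|^2$.
\end{proof}

\subsection{The DO solution follows the truncated SVD while the gap stays open}

The error bound of \cite[section 5.2]{FL} can now be proven.

\begin{theorem}[Feppon and Lermusiaux]\label{thm:main}
Let the solution $A(t)$ of \eqref{eq:full} and its DO approximation $R(t)$ exist on
$[0,T]$. Suppose that for all $t\in[0,T]$:
\begin{enumerate}
\item $\|\LL(t,G)-\LL(t,H)\|\le K\|G-H\|$ for all $G,H\in\MlM$;
\item $\sigma_r(A(t))>\sigma_{r+1}(A(t))$.
\end{enumerate}
Then, for all $t\in[0,T]$,
\begin{multline}\label{eq:bound}
  \|R(t)-\Pi_\M(A(t))\|\le\\
  \int_0^t\|A(s)-\Pi_\M(A(s))\|
  \left(K+\frac{\|\LL(s,A(s))\|}{\sigma_r(A(s))-\sigma_{r+1}(A(s))}\right)
  e^{\eta(t-s)}\,\mathrm{d}s,
\end{multline}
where the constant $\eta$, which is finite for instance when $\LL$ is continuous, is
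\[
  \eta=K+\sup_{t\in[0,T]}\frac{2\|\LL(t,A(t))\|}{\sigma_r(A(t))}.
\]
\end{theorem}

\begin{proof}
Write $B=\Pi_\M(A)$, $E=R-B$, $F=\LL(t,A)$ and $\sigma_i=\sigma_i(A)$. By
Theorem~\ref{thm:svd}, $B$ is absolutely continuous and $\dot B=\DD\Pi_\M(A)F$. Therefore
\[
  \dot E=\PT{R}\big(\LL(t,R)-F\big)+\big(\PT{R}F-\PT{B}F\big)
        +\big(\PT{B}F-\DD\Pi_\M(A)F\big).
\]
The first term has norm at most $K\|R-A\|\le K\|E\|+K\|A-B\|$. By \eqref{eq:turn} with
$X=B$ and $Y=R$, the scalar product of the second with $E$ is at most
$2\|F\|\,\|E\|^2/\sigma_r$. By \eqref{eq:drift}, the third has norm at most
$\sigma_{r+1}\|F\|/(\sigma_r-\sigma_{r+1})$. Altogether,
\begin{equation}\label{eq:energy}
  \langle E,\dot E\rangle\le\eta\|E\|^2+f\,\|E\|,\qquad
  f:=K\|A-B\|+\frac{\sigma_{r+1}\|F\|}{\sigma_r-\sigma_{r+1}} .
\end{equation}
For $\varepsilon>0$, the function $y=(\|E\|^2+\varepsilon^2)^{1/2}$ thus satisfies
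$y(0)=\varepsilon$ and $\dot y=\langle E,\dot E\rangle/y\le\eta y+f$. Multiplying by
$e^{-\eta t}$, integrating, and letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:final}
  \|E(t)\|\le\int_0^tf(s)\,e^{\eta(t-s)}\,\mathrm{d}s .
\end{equation}
Since $\sigma_{r+1}\le\|A-B\|$ by \eqref{eq:residual}, this implies \eqref{eq:bound}.
\end{proof}

The same identity also allows the Frobenius norm in the growth rate to be replaced by the
spectral norm, with a smaller constant.

\begin{corollary}\label{cor:sharper}
Under the hypotheses of Theorem~\ref{thm:main}, the estimate \eqref{eq:final} holds with
$\eta$ replaced by
\[
  K+\sup_{t\in[0,T]}\frac{\sqrt2\,\|\LL(t,A(t))\|_2}{\sigma_r(A(t))}.
\]
\end{corollary}

\begin{proof}
See Appendix~\ref{app:sharper}.
\end{proof}

\section{Conclusion}

The DO error bound was derived, with its original hypotheses and constants, from one
identity for chords of the fixed rank manifold. With the residuals of two truncated SVDs
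as normal vectors, the identity produces the gap $\sigma_r-\sigma_{r+1}$ in the source
term. With the two normal components of the vector field, it produces the factor
$1/\sigma_r$ in the growth rate. The argument relies on the product structure of
matrices, and it does not replace the geometric analysis of \cite{FL} for general
embedded manifolds. It would be of interest to find a similar identity for tensors of
fixed multilinear or tensor train rank.

\appendix

\section{Proof of Corollary~\ref{cor:formula}}\label{app:formula}

Inserting $X^\sharp=\sum_{i\le r}\sigma_i^{-1}u_iv_i^T$ and
$M=\sum_{j>r}\sigma_ju_jv_j^T$ into the definition of $W_0$ gives
\begin{align*}
  W_0G&=\sum_{i\le r<j\le n}\frac{\sigma_j}{\sigma_i}
     \Big[(u_j^TGv_i)\,u_iv_j^T+(u_i^TGv_j)\,u_jv_i^T\Big]\\
  &=\sum_{i\le r<j\le n}\frac{\sigma_j}{\sigma_i}
     \Big[\langle G,\Phi_{ij}^+\rangle\Phi_{ij}^+
         -\langle G,\Phi_{ij}^-\rangle\Phi_{ij}^-\Big].
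\end{align*}
The matrices $\Phi_{ij}^\pm$ are orthonormal. Hence $(I-W_0)^{-1}-I$ multiplies
$\Phi_{ij}^\pm$ by $\pm\sigma_j/(\sigma_i\mp\sigma_j)$ and vanishes on the orthogonal
complement of their span. They are also fixed by $\PT{X}$, so that
$\langle\PT{X}G,\Phi_{ij}^\pm\rangle=\langle G,\Phi_{ij}^\pm\rangle$. The formula follows
from \eqref{eq:differential}. \qed

\section{Proof of Corollary~\ref{cor:sharper}}\label{app:sharper}

It suffices to prove \eqref{eq:turn} with $\sqrt2\,\|G\|_2$ in place of $2\|G\|$. Keep
the notation of the proof of Proposition~\ref{prop:turn}. Since
$M=(I-p_X)G(I-q_X)$ and $N=(I-p_Y)G(I-q_Y)$, both have spectral norm at most $\|G\|_2$.
By \eqref{eq:halves}, $P(M-N)=p_YM-Nq_X$. These two terms are orthogonal, and
$\|Nq_X\|\le\|G\|_2\|D\|/\sigma_r(X)$. Because $p_X$ and $p_Y$ both have trace $r$,
\[
  \|p_Y(I-p_X)\|^2=r-\Tr(p_Xp_Y)=\|(I-p_Y)p_X\|^2=\|(I-p_Y)DX^+\|^2
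  \le\frac{\|D\|^2}{\sigma_r(X)^2}.
\]
Hence $\|p_YM\|=\|p_Y(I-p_X)M\|\le\|G\|_2\|D\|/\sigma_r(X)$ as well, and
\[
  c=|\langle D,P(M-N)\rangle|\le\frac{\sqrt2\,\|G\|_2}{\sigma_r(X)}\,\|D\|^2 .
\]
The proof of Theorem~\ref{thm:main} is otherwise unchanged. \qed

\begin{thebibliography}{99}

\bibitem{AMT} P.-A. Absil, R. Mahony, and J. Trumpf,
\emph{An extrinsic look at the Riemannian Hessian}, in Geometric Science of Information,
Lecture Notes in Comput. Sci. 8085, Springer, 2013, pp.~361--368.

\bibitem{FL} F. Feppon and P. F. J. Lermusiaux,
\emph{A geometric approach to dynamical model order reduction},
SIAM J. Matrix Anal. Appl., 39 (2018), pp.~510--538; arXiv:1705.08521.

\bibitem{GVL} G. H. Golub and C. F. Van Loan,
\emph{Matrix Computations}, 4th ed., Johns Hopkins University Press, 2013.

\bibitem{KL} O. Koch and C. Lubich, \emph{Dynamical low-rank approximation},
SIAM J. Matrix Anal. Appl., 29 (2007), pp.~434--454.

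\bibitem{LO} C. Lubich and I. V. Oseledets,
\emph{A projector-splitting integrator for dynamical low-rank approximation},
BIT, 54 (2014), pp.~171--188; arXiv:1301.1058.

\bibitem{Nof} V. Noferini,
\emph{A formula for the Fr\'echet derivative of a generalized matrix function},
SIAM J. Matrix Anal. Appl., 38 (2017), pp.~434--457.

\bibitem{Pag} C. Pagliantini,
\emph{Dynamical reduced basis methods for Hamiltonian systems},
Numer. Math., 148 (2021), pp.~409--448; arXiv:2008.07427.

\bibitem{Pen} R. Penrose, \emph{A generalized inverse for matrices},
Proc. Cambridge Philos. Soc., 51 (1955), pp.~406--413.

\bibitem{SL} T. P. Sapsis and P. F. J. Lermusiaux,
\emph{Dynamically orthogonal field equations for continuous stochastic dynamical systems},
Phys. D, 238 (2009), pp.~2347--2360.

\bibitem{UV} A. Uschmajew and B. Vandereycken,
\emph{Geometric methods on low-rank matrix and tensor manifolds}, in Handbook of
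Variational Methods for Nonlinear Geometric Data, Springer, 2020, ch.~9.

\bibitem{VCR} T. Vu, E. Chunikhina, and R. Raich,
\emph{Perturbation expansions and error bounds for the truncated singular value
decomposition}, Linear Algebra Appl., 627 (2021), pp.~94--139; arXiv:2009.07542.

\bibitem{Wed} P.-\AA. Wedin, \emph{Perturbation theory for pseudo-inverses},
BIT, 13 (1973), pp.~217--232.

\bibitem{WCCL1} K. Wei, J.-F. Cai, T. F. Chan, and S. Leung,
\emph{Guarantees of Riemannian optimization for low rank matrix recovery},
SIAM J. Matrix Anal. Appl., 37 (2016), pp.~1198--1222; arXiv:1511.01562.

\bibitem{WCCL2} K. Wei, J.-F. Cai, T. F. Chan, and S. Leung,
\emph{Guarantees of Riemannian optimization for low rank matrix completion},
Inverse Probl. Imaging, 14 (2020), pp.~233--265.

\end{thebibliography}
\end{document}
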